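\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cir}{\operatorname{circ}}

\title[Facets of $0/1$-Polytopes up to a Polynomial Factor]
{The Maximal Number of Facets of $0/1$-Polytopes up to a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

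\begin{document}

\begin{abstract}
We determine, up to a factor polynomial in $n$, the maximum $g(n)$ of the
number of facets over all $n$-dimensional $0/1$-polytopes. For an absolute
constant $C$ and all large $n$,
$$
(n-43)!\le g(n)\le C\frac{(n-2)!}{\sqrt n}.
$$
The lower bound improves the bound $(n-\lceil2\log_2n\rceil-1)!$ of Castillo
and Ferroni and disproves their conjecture that $\log(n!/g(n))$ has order
$(\log n)^2$. The upper bound shows that the estimate $O((n-2)!)$ of Fleiner,
Kaibel, and Rote is not sharp. The construction writes heights on a product
of two simplices in a redundant, partly random binary notation, so that the
coefficients of the auxiliary coordinates vary from facet to facet. The upper
bound combines a localized divergence identity with the Blaschke--Santal\'o
inequality.
\end{abstract}

\maketitle

\section{Introduction}

A $0/1$-polytope is the convex hull of a subset of $\{0,1\}^n$. Writing
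$f_{n-1}$ for the number of facets, we study
$$
g(n):=\max\{f_{n-1}(P):P\subset\R^n\text{ is a $0/1$-polytope of dimension }n\}.
$$
Fukuda and Ziegler asked how fast this function grows \cite{Ziegler}. The best
previous upper bound, $g(n)\le30(n-2)!$ for large $n$, is due to Fleiner,
Kaibel, and Rote \cite{FKR}. Convex hulls of independent random vertices gave
the lower bounds $(cn/\log n)^{n/4}$ of B\'ar\'any and P\'or \cite{BP},
$(cn/\log^2n)^{n/2}$ and $(cn/\log n)^{n/2}$ of Gatzouras, Giannopoulos, and
Markoulakis \cite{GGM05,GGM07}, and $(cn)^{n/2}$ of Friedland \cite{Fr26}.
Castillo and Ferroni \cite{CF26} then showed by an explicit construction that
$$
g(n)\ge(n-\lceil2\log_2n\rceil-1)!\qquad(n\ge10).
$$
These results leave the range
$$
2\log n-O(1)\le\log\frac{n!}{g(n)}\le\frac2{\log2}(\log n)^2+O(\log n).
$$
Castillo and Ferroni asked which of the two orders is correct. They
conjectured that $\log(n!/g(n))/(\log n)^2$ has a positive limit
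\cite[Section~5]{CF26}. We answer the question, and improve both ends of the
range.

\begin{theorem}\label{thm:main}
For some absolute constant $C$ and all sufficiently large $n$,
$$
(n-43)!\le g(n)\le C\frac{(n-2)!}{\sqrt n}.
$$
\end{theorem}

Taking logarithms, we obtain
$$
\frac52\log n-O(1)\le\log\frac{n!}{g(n)}\le43\log n.
$$
Hence $\log g(n)=n\log n-n+O(\log n)$, the conjecture of \cite{CF26} is
false, and $g(n)=o((n-2)!)$. We do not determine the exact power of $n$ in
$n!/g(n)$, or prove that there is one. The number $43$ has not been optimized.

\subsection*{Proof strategy}

The lower bound starts from the idea of \cite{CF26}. Lift each
$x\in\{0,1\}^m$ to a height that is a strictly convex function of the number
of ones in $x$, and record this height in $O(\log m)$ auxiliary $0/1$
coordinates. Each of the $m!$ orderings of the coordinates of $x$ then gives a
facet. In \cite{CF26} the auxiliary coefficients are the same in all these
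facets, so each auxiliary coordinate loses a factor of about $n$ against
$n!$. We recover most of this loss by letting those coefficients vary.

We use two groups of about $n/2$ main coordinates. Up to orderings, our facets
then correspond to connected bipartite graphs, and every cycle in such a graph
imposes one linear equation on the auxiliary coefficients. The cycles we use
have length of order $L$, where $\log L\asymp(\log n)^{1/3}$. The auxiliary
coordinates form two registers. The short register has
$O(\log n/\log L)$ coordinates and carries random noise. Sums of this noise
along cycles take enough values to keep almost all unwanted cycles out of the
facet. Each short coordinate loses a factor $L^{O(1)}$. The long register has
$O(\log n)$ coordinates and stores the convex height. Each of its coordinates
loses only a constant factor. Both losses are polynomial in $n$.

For the upper bound, we follow \cite{FKR} in using that every facet has
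lattice area at least $1/(n-1)!$ and that distinct facets have distinct
integer normals. We localize the polytope to boxes by a partition of unity.
In every box containing enough volume, almost all facets are at lattice
distance at least $cn^2$ from the local centroid. The divergence theorem
expresses the sum of area times distance through a sum of $n$ independent
centered variables. This sum has size $\sqrt n$ rather than $n$, which is the
source of the gain. The same type of cancellation appears in bounds for the
Gaussian perimeter of convex sets \cite{Ball,Nazarov}.

Section~\ref{sec:main-proof} deduces Theorem~\ref{thm:main} from two
quantitative propositions. The first is proved in
Sections~\ref{sec:configuration} and~\ref{sec:patterns}, and the second in
Section~\ref{sec:area}. Appendix~\ref{sec:probability} contains two
probabilistic estimates.

\section{Staircases, registers, and basic inputs}

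We write $\log$ for the natural logarithm and $c,C$ for positive absolute
constants whose values may vary. Terms $o(1)$ refer to $n\to\infty$ and are
uniform in all other data. The all-ones vector is $\one$, and $|x|$ is the
number of ones in a $0/1$ vector $x$. A sequence is \emph{strictly convex} if
its second differences are positive.

Let $M$ be a real array with rows $0,\dots,R$ and a linearly ordered set of
$H$ columns. A \emph{potential} is a pair $(\alpha,\beta)$ such that
$\alpha(r)+\beta(l)\ge M(r,l)$ for all $r,l$. The entries with equality are
\emph{tight}. Suppose that $M$ is \emph{strictly supermodular}, that is,
$$
M(r,l)+M(r',l')>M(r,l')+M(r',l)\qquad(r<r',\ l<l').
$$
Then $(r,l')$ and $(r',l)$ cannot both be tight, so the tight entries form a
chain in the product order. A maximal chain $\Gamma$ is a \emph{staircase}. It
has $R+H$ entries and is encoded by the columns
$\lambda_1\le\dots\le\lambda_R$ for which
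$(r-1,\lambda_r),(r,\lambda_r)\in\Gamma$. There are $\binom{R+H-1}R$
staircases.

Every staircase is the tight set of a potential. Indeed, choose $\alpha$ with
$\alpha(r)-\alpha(r-1)=M(r,\lambda_r)-M(r-1,\lambda_r)$. The $r$th increment
of $r\mapsto M(r,l)-\alpha(r)$ is positive, zero, or negative according as
$l>\lambda_r$, $l=\lambda_r$, or $l<\lambda_r$. So
$\beta(l):=\max_r(M(r,l)-\alpha(r))$ gives the tight set $\Gamma$. For this
potential, $\alpha(R)-\alpha(0)$ equals the \emph{circulation}
$$
\cir(\Gamma):=\sum_{r=1}^R\bigl(M(r,\lambda_r)-M(r-1,\lambda_r)\bigr).
$$

We regard entries as edges between rows and columns. An \emph{open} array has
rows $0,\dots,L-1$. A \emph{closed} array has rows $0,\dots,L$, but rows $0$
and $L$ count as one vertex and potentials must satisfy
$\alpha(0)=\alpha(L)$. In both cases we get a bipartite multigraph on $L+H$
vertices. A \emph{cell} is the tight set of a potential, provided that this
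set is connected and spanning.

\begin{lemma}[Tree cells]\label{lem:cells}
Let $M$ be strictly supermodular and put $t:=\binom{L+H-2}{L-1}$. If $M$ is
open, it has $t$ cells, all of them trees. If $M$ is closed and exactly $Z$
staircases have circulation zero, then these staircases are cells, and at
least $t-(L+H)Z$ cells are trees.
\end{lemma}

\begin{proof}
Only the last assertion remains to be proved. The cells are the maximal cells
of a regular subdivision of the product of two simplices of dimensions $L-1$
and $H-1$, with some vertices repeated. Spanning trees correspond to
full-dimensional simplices, and every triangulation of this product has $t$
of them \cite[Section~6.2]{DRS}. A cell that is not a tree is a chain with at
least $L+H$ entries, hence a staircase of circulation zero.

Add a small $\delta>0$ to row $L$. This preserves strict supermodularity and
makes all circulations nonzero, so the new array has $t$ tree cells. Let
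$\delta\to0$ along a sequence on which this set of trees is constant. The
potentials of the trees, normalized by $\alpha(0)=0$, converge. Thus each tree
lies in a cell of $M$. It equals that cell unless the cell is one of the $Z$
staircases, and each of those contains at most $L+H$ spanning trees.
\end{proof}

A \emph{register with $r$ levels} is the space $\R^{4r+1}$ with standard basis
$e_*$ and $e_{i,s}$, where $0\le i<r$ and $0\le s\le3$. Its \emph{weight
vector} $\omega$ is given by $\omega\cdot e_*=1$ and $\omega\cdot e_{i,s}=2^i$.
Put
$$
f_{i,s}:=e_{i,s}\quad(s\ne0),\qquad f_{0,0}:=e_*,\qquad
f_{i,0}:=e_{i-1,1}+e_{i-1,2}\quad(i\ge1).
$$
The $4r$ vectors $u_{i,s}:=e_{i,0}-f_{i,s}$ are orthogonal to $\omega$. We
call them \emph{swaps}. Let $s':=3$ if $s\ne3$, and $s':=1$ if $s=3$. For an
integer $0\le t<2^r$ with binary digits $t_i$, and for $\eps\in\{0,1\}^r$,
define
$$
W_s(t,\eps):=\sum_{i=0}^{r-1}\bigl(f_{i,s}+\eps_iu_{i,s}+t_ie_{i,s'}\bigr).
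$$
For fixed $s$, all the vectors $f_{i,s},e_{i,0},e_{i,s'}$ have disjoint
supports. Therefore
\begin{equation}\label{eq:word}
W_s(t,\eps)\in\{0,1\}^{4r+1},\qquad\omega\cdot W_s(t,\eps)=2^r-1+t.
\end{equation}

\begin{lemma}[Stability of weights]\label{lem:stability}
If $|b\cdot u_{i,s}|\le\eta$ for all swaps, then
$\norm{b-\Lambda\omega}_\infty\le4\eta$ for some $\Lambda\in\R$. In
particular, the swaps form a basis of $\omega^\perp$, and together with $e_*$
they form a basis of the register.
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that $\delta:=b-\Lambda\omega$ has $\delta_{r-1,0}=0$. The
hypothesis gives $|\delta_{i,s}-\delta_{i,0}|\le\eta$,
$|\delta_*-\delta_{0,0}|\le\eta$, and
$|\delta_{i,0}-2\delta_{i-1,0}|\le3\eta$. Downward induction yields
$|\delta_{i,0}|\le3\eta$, and the bound follows. For the second assertion take
$\eta=0$.
\end{proof}

We use two facts about a convex body $K\subset\R^n$ with centroid at the
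origin, support function $h_K$, and polar $K^\circ$; see \cite{Schneider}.
They are Minkowski's centroid inequality and the Blaschke--Santal\'o
inequality:
\begin{align}
h_K(v)&\ge\frac{h_K(v)+h_K(-v)}{n+1},\label{eq:centroid}\\
\vol(K)\vol(K^\circ)&\le\vol(B_2^n)^2\le(2\pi e/n)^n.\label{eq:santalo}
\end{align}
We also use Kneser's inequality \cite{Kneser} for the measures of nonempty
compact sets $U,U'\subset\R/\Z$:
\begin{equation}\label{eq:kneser}
|U+U'|\ge\min\{1,|U|+|U'|\}.
\end{equation}
Recall finally that every atom of the binomial law $\operatorname{Bin}(B,1/2)$
has mass at most $B^{-1/2}$.

\section{The proof reduced to patterns and lattice area}\label{sec:main-proof}

Let $m,m'\ge2$ and $m+m'\le n$. A \emph{configuration} is a set
$$
\cA\subset\{0,\dots,m\}\times\{0,\dots,m'\}\times\{0,1\}^{n-m-m'}.
$$
A subset $\cT\subset\cA$ is a \emph{pattern} if there are strictly convex
sequences $\alpha,\beta$ and a linear form $\theta$ with the following two
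properties.
\begin{enumerate}
\item[(a)] We have $\alpha(k)+\beta(l)\ge\theta(w)$ for all $(k,l,w)\in\cA$,
with equality exactly on $\cT$.
\item[(b)] Every triple $(\alpha',\beta',\theta')$ of two real sequences and a
linear form that satisfies $\alpha'(k)+\beta'(l)=\theta'(w)$ on $\cT$ is a
linear combination of $(\alpha,\beta,\theta)$ and $(\one,-\one,0)$.
\end{enumerate}
The next statement is the lifting of \cite{CF26}, adapted to two groups of
coordinates.

\begin{proposition}[Lifting]\label{prop:lifting}
If a configuration has $S$ patterns, then $g(n)\ge m!\,m'!\,S$.
\end{proposition}

\begin{proof}
Let
$$
P:=\conv\{(x,x',w):x\in\{0,1\}^m,\ x'\in\{0,1\}^{m'},\ (|x|,|x'|,w)\in\cA\},
$$
and fix a pattern $\cT$. Every index $k$ occurs in $\cT$, since otherwise the
triple $(\one_{\{k\}},0,0)$ would contradict (b). The same holds for every
$l$. For permutations $\pi$ of $[m]$ and $\pi'$ of $[m']$, consider the affine
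function
$$
\Psi:=\alpha(0)+\beta(0)+\sum_{k=1}^m(\alpha(k)-\alpha(k-1))x_{\pi(k)}
+\sum_{l=1}^{m'}(\beta(l)-\beta(l-1))x'_{\pi'(l)}-\theta(w).
$$
By strict convexity, $\Psi\ge\alpha(|x|)+\beta(|x'|)-\theta(w)$ at every
vertex of $P$. Equality holds exactly when $x$ and $x'$ are indicators of
initial segments of $\pi$ and $\pi'$. So $\Psi\ge0$ on $P$, and $\Psi$
vanishes at exactly those vertices of this form that lie over $\cT$. It is
positive at some vertex with $|x|=1$.

With $\pi,\pi'$ fixed, every affine function on $\R^n$ arises from some triple
by the same formula. By (b), those vanishing on the face $P\cap\{\Psi=0\}$ are
multiples of $\Psi$. Hence this face has dimension $n-1$ and $\dim P=n$. The
vertices of the face determine $\pi$, $\pi'$, and $\cT$.
\end{proof}

\begin{proposition}[Many patterns]\label{prop:patterns}
For every large $n$ there are $m,m'$ and a configuration with at least
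$$
\frac{n!}{m!\,m'!}\,n^{-214/5-o(1)}
$$
patterns.
\end{proposition}

For a facet $F$ of a full-dimensional $0/1$-polytope, let $a_F\in\Z^n$ be its
primitive outer normal. The \emph{lattice area} $\sigma$ is the measure on the
boundary that equals $\vol_{n-1}/\norm{a_F}_2$ on $F$.

\begin{proposition}[Lattice area]\label{prop:area}
For large $n$, every full-dimensional $0/1$-polytope in $\R^n$ has a set $\cE$
of at most $2^{-n}n!$ facets such that
$$
\sum_{F\notin\cE}\sigma(F)\le Cn^{-3/2}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lifting} and~\ref{prop:patterns} give
$g(n)\ge n!\,n^{-214/5-o(1)}$. Since $214/5<43$, this exceeds $(n-43)!$ for
large $n$.

The lattice $\Z^n\cap a_F^\perp$ has determinant $\norm{a_F}_2$, and $F$
contains a lattice simplex of dimension $n-1$. Thus $\sigma(F)\ge1/(n-1)!$.
Proposition~\ref{prop:area} now gives
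$g(n)\le2^{-n}n!+Cn^{-3/2}(n-1)!$, which is the upper bound.
\end{proof}

\section{The random configuration}\label{sec:configuration}

From now on $n$ is large. Let $A$ be the least power of two with $A\ge n^2$,
and set
$$
L:=2^{\lceil(\log n)^{1/3}\rceil},\qquad D:=2\log_2A,\qquad
d:=\left\lceil\frac{11\log n}{20\log L}\right\rceil,\qquad q:=4d.
$$
Then $4$ divides $L$, and
\begin{equation}\label{eq:sizes}
L=n^{o(1)},\qquad q\le D=O(\log n),\qquad\log n=L^{o(1)},\qquad
L^q=n^{11/5+o(1)},\qquad2^d\ge L^8.
\end{equation}
The auxiliary coordinates consist of a \emph{long} register with $D$ levels
and a \emph{short} register with $d$ levels. We use the symbols
$\omega,e_*,u_{i,s},W_s$ in both. Put
$$
N:=\lfloor n/(2L)\rfloor,\qquad m:=NL,\qquad m':=n-m-4D-q-2,
$$
so that $|m-m'|\le2L$.

We call $k\in\{0,\dots,m\}$ a row and $l\in\{0,\dots,m'\}$ a column. For
$0\le p<N$, \emph{block} $p$ consists of the rows $k$ with
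$p(k):=\lfloor k/L\rfloor=p$. Row $m$ lies in no block. Using least
nonnegative residues, write
$$
\bar k:=k\bmod L,\qquad\kappa(k):=k\bmod L^2=L\,(p(k)\bmod L)+\bar k,\qquad
\zeta(l):=l\bmod2L.
$$
Choose $\tau_p\in\{1,\dots,2L^2\}$ for each block, and
$\chi(k,l,j)\in\{0,1\}^d$ for each $k<m$, $l\le m'$, and $0\le j\le D+1$. All
these choices are uniform and independent. Define two integer heights:
\begin{align*}
\Phi(k,l)&:=Ak^2+l^2+p(k)\,l,\\
T(k,l,j)&:=(\bar k+Lj)\,\zeta(l)+(D+1-j)\bigl(L^3\kappa(k)+\tau_{p(k)}\bigr).
\end{align*}
They satisfy $0\le\Phi<A^2=2^D$ and $0\le T<L^6<2^d$.

An \emph{option} is a pair $(\eps,j)$ with $\eps\in\{0,1\}^D$ and
$j-|\eps|\in\{0,1\}$. A \emph{label} $(k,l,\eps,j)$ consists of a row $k<m$, a
column, and an option. Its point is $(k,l,y(k,l,\eps),z(k,l,j))$, where
$$
y(k,l,\eps):=W_{p(k)\bmod4}(\Phi(k,l),\eps),\qquad
z(k,l,j):=W_{k\bmod4}(T(k,l,j),\chi(k,l,j))
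$$
lie in the long and the short register, respectively. The configuration $\cA$
consists of the points of all labels and the two points
\begin{equation}\label{eq:extra}
(m,0,\one,0),\qquad(m,0,\one-e_*,\one).
\end{equation}
These two points will fix the relative scale of the registers. Since
$l^2+p(k)l<A$, the binary digits of $Ak^2$ and of $l^2+p(k)l$ occupy different
positions. Hence, for suitable vectors $y'(k)$ and $y''(p,l)$,
\begin{equation}\label{eq:split}
y(k,l,\eps)=y'(k)+y''(p(k),l)+\sum_i\eps_iu_{i,s},\qquad s=p(k)\bmod4.
\end{equation}

We next describe the data that select a pattern. A staircase with rows
$0,\dots,L$ is \emph{rich} if every residue class modulo $4$ contains at least
$L/20$ indices $r\in\{1,\dots,L-1\}$ with $\lambda_r\ne\lambda_{r+1}$. A
\emph{plan} consists of the following deterministic data.
\begin{enumerate}
\item[(P1)] Columns $0=l_0<l_1<\dots<l_N=m'$ with
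$|l_{p+1}-l_p-L|\le L^{2/3}$. We put
$$
J_p:=\{l_p,\dots,l_{p+1}\},\qquad H_p:=|J_p|,\qquad
t_p:=\binom{L+H_p-2}{L-1}.
$$
As $H_p\le2L$, the map $\zeta$ is injective on $J_p$. We order $J_p$ by
$\zeta$.
\item[(P2)] Rows $k_{i,s}<m$, for $0\le i<D$ and $0\le s\le3$, such that
$p(k_{i,s})\equiv s\pmod4$ and the $4D$ numbers $p(k_{i,s})$ are distinct and
nonzero modulo $L$.
\item[(P3)] A set of $q$ blocks $p$ with $p\equiv0\pmod L$. These blocks and
the blocks $p(k_{i,s})$ are called \emph{marked}.
\item[(P4)] A rich staircase $\Gamma_p$ in $\{0,\dots,L\}\times J_p$ for each
marked block $p$.
\end{enumerate}
The total number of staircases in $\{0,\dots,L\}\times J_p$ is
\begin{equation}\label{eq:staircases}
\binom{L+H_p-1}L=\frac{L+H_p-1}L\,t_p=(2+o(1))t_p.
\end{equation}

Fix a plan. For a row $k<m$ and $s=p(k)\bmod4$, call an option \emph{active}
if it maximizes the integer
$$
G_k(\eps,j):=\sum_i\eps_i\bigl(\kappa(k_{i,s})-\kappa(k)\bigr)
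-(j-|\eps|)\kappa(k).
$$
Thus $\eps_i=1$ is forced if $\kappa(k)<\kappa(k_{i,s})$, $\eps_i=0$ is forced
if $\kappa(k)>\kappa(k_{i,s})$, and $j=|\eps|$ is forced if $\kappa(k)>0$.
Give each pair consisting of a row and one of its active options the
\emph{position} $\bar k+Lj$. A block $p$ falls under exactly one of three
cases.
\begin{enumerate}
\item[(1)] $p\equiv p(k_{i,s})\pmod L$ for some $(i,s)$. Then $s=p\bmod4$. Let
$k^*$ be the row of the block with $\kappa(k^*)=\kappa(k_{i,s})$. All active
options in the block agree in the coordinates of $\eps$ other than $i$. Rows
$k<k^*$ have $\eps_i=1$, rows $k>k^*$ have $\eps_i=0$, and row $k^*$ has both.
Put $u^{(p)}:=u_{i,s}$, a swap of the long register.
\item[(2)] $p\equiv0\pmod L$. Every row has the active option $(\one,D)$. The
first row $k^*$ has $\kappa(k^*)=0$ and also has the active option
$(\one,D+1)$. Put $u^{(p)}:=0$.
\item[(3)] In the remaining case, all rows of the block have the same unique
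active option.
\end{enumerate}
In each case the positions are distinct and form an interval of integers.
Number the pairs $r=0,1,\dots$ by increasing position $\xi_r$. For $l\in J_p$,
the entry $(r,l)$ then stands for a label, whose two words we denote by
$y_r(l)$ and $z_r(l)$. In cases (1) and (2) we have $0\le r\le L$, the indices
$0$ and $L$ both belong to row $k^*$, and we call the block \emph{closed}. In
case (3) we have $0\le r<L$, and we call it \emph{open}. All marked blocks are
closed.

For a staircase $\Gamma$ in a closed block $p$, set
$$
v_\Gamma:=\sum_{r=1}^L\bigl(z_r(\lambda_r)-z_{r-1}(\lambda_r)\bigr).
$$
In such a sum, terms depending only on the column cancel, and terms depending
only on $r$ telescope. So \eqref{eq:split}, \eqref{eq:word}, and
$\xi_r-\xi_{r-1}=1$ give
\begin{align}
\sum_{r=1}^L\bigl(y_r(\lambda_r)-y_{r-1}(\lambda_r)\bigr)&=u^{(p)},
\label{eq:long-cycle}\\
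\omega\cdot v_\Gamma&=\sum_{r=1}^L\zeta(\lambda_r)-L^3\kappa(k^*)-\tau_p.
\label{eq:short-cycle}
\end{align}

List the swaps of the short register as $u_1,\dots,u_q$, put
$B:=\lfloor L/20\rfloor$, and let
$$
X:=\sum_{j=1}^qX_ju_j,\qquad\rho(a):=\sup_{t\in\R}\Prob\{a\cdot X=t\},
$$
where the $X_j$ are independent with law $\operatorname{Bin}(B,1/2)$. If
$\lambda_r\ne\lambda_{r+1}$, then the noise vector $\chi$ of $z_r(\lambda_r)$
enters $v_\Gamma$ exactly once. It multiplies the swaps $u_{i,s}$ with
$s\equiv\xi_r\pmod4$. When $\Gamma$ is rich, we can select $B$ such noise
vectors for each $s$. Therefore
\begin{equation}\label{eq:noise}
\text{for rich $\Gamma$, given all other random choices, $v_\Gamma$ is
distributed as a translate of $X$.}
\end{equation}

The following two estimates are proved in Appendix~\ref{sec:probability}.

\begin{lemma}[Typical staircases]\label{lem:typical}
\emph{(i)} The sum of $\prod_pt_p$ over all choices of \emph{(P1)} is
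$(1-o(1))\binom{m+m'-1}{m'}$.

\emph{(ii)} For $J_p$ as in \emph{(P1)}, the proportion of staircases in
$\{0,\dots,L\}\times J_p$ that are not rich is at most $n^{-2}$.
\end{lemma}

\begin{lemma}[Random hyperplane]\label{lem:hyperplane}
Let $v_1,\dots,v_q$ be independent. Suppose that each is distributed as a
translate of $X$ by a fixed integer vector, and that $\omega\cdot v_i=-1$.
With probability $1-o(1)$, uniformly in the translations, they span a
hyperplane $a^\perp\subset\R^{q+1}$, where
$$
\norm{a-\omega}_1\le\frac18,\qquad\rho(a)\le n^{-21/20}.
$$
\end{lemma}

\section{From plans to patterns}\label{sec:patterns}

Call a plan \emph{admissible}, for a given outcome of the random choices, if
the $q$ vectors $v_{\Gamma_p}$ of the blocks in (P3) satisfy the conclusion of
Lemma~\ref{lem:hyperplane}. In that case fix such a vector $a$, depending only
on these $q$ vectors. By Lemma~\ref{lem:stability}, there is a unique $b$ in
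the long register with
\begin{equation}\label{eq:b}
b\cdot e_*=a\cdot\one,\qquad
b\cdot u_{i,s}=-a\cdot v_{\Gamma_p}\quad\text{for }p=p(k_{i,s}).
\end{equation}
Give each label the value
$$
V(k,l,\eps,j):=b\cdot y(k,l,\eps)+a\cdot z(k,l,j),
$$
and give block $p$ the open or closed array
$M_p(r,l):=b\cdot y_r(l)+a\cdot z_r(l)$, $l\in J_p$. By \eqref{eq:word} and
\eqref{eq:split}, $M_p(r,l)$ is the sum of $\xi_r\zeta(l)$, a function of $r$,
a function of $l$, and an error of modulus at most $1/8$. Hence $M_p$ is
strictly supermodular. In a closed block, \eqref{eq:long-cycle} gives
\begin{equation}\label{eq:circulation}
\cir(\Gamma)=b\cdot u^{(p)}+a\cdot v_\Gamma.
\end{equation}
In every marked block, $\Gamma_p$ therefore has circulation zero and is a cell
of $M_p$.

\begin{proposition}[Gluing]\label{prop:gluing}
An admissible plan, together with a tree cell of $M_p$ for each unmarked block
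$p$, determines a pattern of $\cA$. Different choices of the plan and the
trees determine different patterns.
\end{proposition}

\begin{proof}
\emph{Step 1: sizes of the values.}
Since $\norm{v_\Gamma}_\infty\le L$, equations \eqref{eq:short-cycle} and
\eqref{eq:b} give
\begin{equation}\label{eq:swap-size}
|b\cdot u_{i,s}-L^3\kappa(k_{i,s})|\le3L^2.
\end{equation}
In particular $|b\cdot u_{i,s}|\le2L^5$, and Lemma~\ref{lem:stability}
provides $\Lambda$ with $\norm{b-\Lambda\omega}_1\le L^6$. As
$b\cdot e_*=a\cdot\one\ge4(2^d-1)$, we have $\Lambda\ge2^d\ge L^8$. Put
$\Delta:=L^7$ and $V_0:=\Lambda(A^2-1)+2^d-1$. By \eqref{eq:word}, every label
satisfies
\begin{equation}\label{eq:coarse}
|V(k,l,\eps,j)-\Lambda\Phi(k,l)-V_0|\le\Delta.
\end{equation}
Moreover, \eqref{eq:split}, \eqref{eq:swap-size}, and the definition of $T$
give
$$
V(k,l,\eps,j)=V(k,l,0,0)+L^3G_k(\eps,j)+O(DL^2).
$$
Since $D=o(L)$, at each $(k,l)$ every inactive option has a strictly smaller
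value than every active one.

\emph{Step 2: a global potential.}
In each block take a potential whose tight set is the chosen cell, which is
$\Gamma_p$ if the block is marked. Consecutive sets $J_p$ share one column,
and other pairs are disjoint. We may therefore add a multiple of
$(\one,-\one)$ to each potential so that they agree on the shared columns.
This defines $\alpha(k)$ for all $k<m$ and $\beta(l)$ for all $l$. By Step~1,
\begin{equation}\label{eq:valid}
\alpha(k)+\beta(l)\ge V(k,l,\eps,j)
\end{equation}
whenever $l\in J_{p(k)}$, with equality exactly for the labels of the chosen
cells. We show that \eqref{eq:valid} is strict when $l\notin J_{p(k)}$.

Put
$$
\alpha_0(k):=Ak^2+l_1+\dots+l_{p(k)},\qquad
\beta_0(l):=l^2+\max_{0\le p<N}(pl-l_1-\dots-l_p).
$$
The expression under the maximum changes by the integer $l-l_p$ from $p-1$ to
$p$. So $\alpha_0(k)+\beta_0(l)=\Phi(k,l)$ for $l\in J_{p(k)}$. In general, if
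$p'$ is the index nearest to $p(k)$ with $l\in J_{p'}$, then
\begin{equation}\label{eq:slack}
\alpha_0(k)+\beta_0(l)-\Phi(k,l)\ge|p(k)-p'|.
\end{equation}
Let $\tilde\alpha:=\alpha-\Lambda\alpha_0-V_0$ and
$\tilde\beta:=\beta-\Lambda\beta_0$. For $k$ in block $p$ and $l\in J_p$,
\eqref{eq:coarse} shows that $\tilde\alpha(k)+\tilde\beta(l)\ge-\Delta$. It
also shows that this sum is at most $\Delta$ if $(k,l)$ carries an edge of the
cell. The cell has edges of the form $(k,l')$ and $(k',l)$, so
$$
\tilde\alpha(k)+\tilde\beta(l)
\le2\Delta-\tilde\alpha(k')-\tilde\beta(l')\le3\Delta.
$$
It follows that $\tilde\beta$ varies by at most $6\Delta$ on each $J_p$. Using
the shared column, we see that $\tilde\alpha$ varies by at most $6\Delta$ on
the union of two consecutive blocks. Consequently,
\begin{equation}\label{eq:drift}
|\tilde\alpha(k)+\tilde\beta(l)|\le3\Delta+6\Delta|p(k)-p'|
\qquad(l\in J_{p'}).
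\end{equation}
For $l\notin J_{p(k)}$, estimates \eqref{eq:coarse}, \eqref{eq:slack}, and
\eqref{eq:drift} give
$$
\alpha(k)+\beta(l)-V(k,l,\eps,j)\ge(\Lambda-6\Delta)|p(k)-p'|-4\Delta>0.
$$
Finally set $\alpha(m):=b\cdot\one-\beta(0)$ and
$\theta(y,z):=b\cdot y+a\cdot z$. By \eqref{eq:b}, both points
\eqref{eq:extra} are tight. Thus (a) holds for the set $\cT$ consisting of
these two points and the points of the chosen cells.

\emph{Step 3: convexity.}
The second differences of $\alpha_0$ are at least $2A-m'\ge1$, and those of
$\beta_0$ are at least $2$. Those of $\tilde\alpha$ and $\tilde\beta$ have
modulus at most $12\Delta<\Lambda$. Hence $\beta$ is strictly convex, and so
is $\alpha$ on $\{0,\dots,m-1\}$. For $k<m$ we have
$0\le\alpha_0(k)\le A^2/4+n^2$. Since $\beta_0(0)=0$, \eqref{eq:drift} gives
$$
0\le\alpha(k)+\beta(0)\le\tfrac32\Lambda A^2\qquad(k<m).
$$
On the other hand, $\alpha(m)+\beta(0)=b\cdot\one\ge\Lambda(4A^2-4)$. The last
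second difference of $\alpha$ is therefore positive too.

\emph{Step 4: rigidity.}
Suppose that $(\alpha',\beta',\theta')$ gives equality on $\cT$, and write
$\theta'(y,z)=b'\cdot y+a'\cdot z$. In a marked block, subtract the equation
of $(r-1,\lambda_r)$ from that of $(r,\lambda_r)$ and sum over $r$. Since the
indices $0$ and $L$ belong to the same row, we get
$$
b'\cdot u^{(p)}+a'\cdot v_{\Gamma_p}=0.
$$
The blocks in (P3) force $a'=ta$ for some $t\in\R$. The other marked blocks
then give $b'\cdot u_{i,s}=t\,b\cdot u_{i,s}$ for all $(i,s)$. The points
\eqref{eq:extra} give $b'\cdot e_*=a'\cdot\one=t\,b\cdot e_*$. Hence
$\theta'=t\theta$. The pairs $(k,l)$ occurring in $\cT$ form a connected graph
on all rows and columns, so $(\alpha'-t\alpha,\beta'-t\beta)$ is a multiple of
$(\one,-\one)$. This proves (b).

\emph{Step 5: recovering the choices.}
Equality in \eqref{eq:valid} depends only on the point of a label. So the
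labels whose points lie in $\cT$ are exactly those of the chosen cells. Their
columns determine the sets $J_p$. A marked block has $L+H_p$ such labels and
an unmarked block has one fewer. In a marked block with
$p\not\equiv0\pmod L$, exactly one row occurs with two options. That row is
$k_{i,s}$, where $s=p\bmod4$ and $i$ is the coordinate in which the two
vectors $\eps$ differ. Thus $\cT$ determines (P1)--(P3), hence the numbering
of the entries, and hence the staircases and the trees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
Fix a plan. In a block from (P3) we have $\kappa(k^*)=0$ and
$0\le\sum_r\zeta(\lambda_r)<2L^2$. By \eqref{eq:short-cycle}, exactly one
value of $\tau_p$ gives $\omega\cdot v_{\Gamma_p}=-1$. All $q$ blocks take
these values with probability $(2L^2)^{-q}$. Distinct blocks use independent
random choices, so \eqref{eq:noise} and Lemma~\ref{lem:hyperplane} show that
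the plan is admissible with probability at least $(1-o(1))(2L^2)^{-q}$.

Condition on an admissible outcome of the random choices in the marked blocks.
This fixes $a$ and $b$. For an unmarked closed block, let $Z_p$ be the number
of staircases of circulation zero. By \eqref{eq:noise} and
\eqref{eq:circulation}, a given rich staircase has circulation zero with
probability at most $\rho(a)\le n^{-21/20}$. Lemma~\ref{lem:typical}(ii) and
\eqref{eq:staircases} yield
$$
\E\sum_p\frac{(L+H_p)Z_p}{t_p}\le9NL\,(n^{-21/20}+n^{-2})=o(1).
$$
By Markov's inequality, the sum is at most $1/2$ with conditional probability
$1-o(1)$. In that event, Lemma~\ref{lem:cells} provides at least
$\frac12\prod_{p\text{ unmarked}}t_p$ choices of trees.
Proposition~\ref{prop:gluing} now shows that the number $S$ of patterns
satisfies
\begin{equation}\label{eq:expected}
\E S\ge\frac14(2L^2)^{-q}\sum_{\text{plans}}\ \prod_{p\text{ unmarked}}t_p.
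\end{equation}

It remains to count plans. Choose the rows in (P2) one at a time. There are
$(1+o(1))n/8$ rows with a prescribed value of $p(k)\bmod4$, and the forbidden
residues modulo $L$ exclude $O(Dn/L)=o(n)$ of them. So (P2) has at least
$((1-o(1))n/8)^{4D}$ choices. For (P3) there are at least
$\binom{\lfloor N/L\rfloor}q\ge(n/(3qL^2))^q$ choices. For each marked block,
(P4) has $(2+o(1))t_p$ choices, which supply the factors $t_p$ missing from
\eqref{eq:expected}. We sum over (P1) by Lemma~\ref{lem:typical}(i). Since
$D=O(\log n)$ and $q\log q=o(\log n)$, we obtain
$$
\E S\ge\binom{m+m'}m\left(\frac n4\right)^{4D}
\left(\frac n{L^4}\right)^qn^{-o(1)}.
$$
Now $m+m'=n-4D-q-2$, so $(m+m')!\,n^{4D+q}\ge n!/n^2$. Also
$4^{4D}=A^{16}\le2^{16}n^{32}$, and $L^{4q}=n^{44/5+o(1)}$ by
\eqref{eq:sizes}. Hence
$$
\E S\ge\frac{n!}{m!\,m'!}\,n^{-2-32-44/5-o(1)},
$$
and some outcome has at least this many patterns.
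\end{proof}

\section{Proof of the lattice-area estimate}\label{sec:area}

This section does not use the notation of Sections~\ref{sec:configuration}
and~\ref{sec:patterns}. We first construct a partition of unity on the
interval $U:=(-1/n,1+1/n)$. Put $R:=1/2+1/n$ and
$$
t_j:=\tfrac12+\operatorname{sgn}(j)\,R\,(1-2^{-|j|}),\qquad
I_j:=[t_{j-2},t_{j+2}]\qquad(j\in\Z).
$$
On $[t_j,t_{j+1}]$ let
$$
\phi_j(t):=\cos^2\left(\frac\pi2\cdot\frac{t-t_j}{t_{j+1}-t_j}\right),\qquad
\phi_{j+1}(t):=1-\phi_j(t),
$$
and let $\phi_j$ vanish outside $[t_{j-1},t_{j+1}]$. These functions are $C^1$
and sum to one on $U$. With $w_j:=\int\phi_j$, scaling gives
\begin{equation}\label{eq:partition}
w_j\asymp|I_j|\asymp2^{-|j|},\qquad
\int_{\phi_j>0}\frac{(\phi_j')^2}{\phi_j}\le C2^{|j|},\qquad
\sum_jw_j=1+\frac2n.
\end{equation}
If the support of $\phi_j$ meets $[0,1]$, then $R2^{1-|j|}\ge1/n$. In that
case $I_j$ contains the $1/(8n)$-neighborhood of this support.

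Fix a full-dimensional $0/1$-polytope $P$. For $\bj\in\Z^n$ put
$$
\phi_\bj(x):=\prod_i\phi_{j_i}(x_i),\qquad w_\bj:=\prod_iw_{j_i},\qquad
Q_\bj:=\prod_iI_{j_i},\qquad K_\bj:=P\cap Q_\bj.
$$
We consider only those $\bj$ for which $\phi_\bj(x)>0$ at some $x\in P$. For
every such $x$,
\begin{equation}\label{eq:homothety}
x+\frac1{8n}(P-x)\subset K_\bj.
\end{equation}
In particular $K_\bj$ is a convex body. Let $z_\bj$ be its centroid, and for a
facet $F$ of $P$ define
$$
\mu_{F,\bj}:=\int_F\phi_\bj\,d\sigma,\qquad
s_{F,\bj}:=h_{K_\bj-z_\bj}(a_F)>0.
$$
Then $\sigma(F)=\sum_\bj\mu_{F,\bj}$. If $\mu_{F,\bj}>0$, then $F$ meets
$K_\bj$, so $s_{F,\bj}=a_F\cdot(x-z_\bj)$ for all $x\in F$. Call $\bj$
\emph{heavy} if $\vol(K_\bj)\ge e^{-C_1n}$ and \emph{light} otherwise. The
absolute constant $C_1$ is fixed in Claim~2.

\medskip
\noindent\textbf{Claim 1: area times distance.}
For every $\bj$, we have $\sum_F\mu_{F,\bj}s_{F,\bj}\le C\sqrt n\,w_\bj$.

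\begin{proof}
Write $z=z_\bj$. The divergence theorem gives
$$
\sum_F\mu_{F,\bj}s_{F,\bj}
=\int_P\operatorname{div}\bigl((x-z)\phi_\bj(x)\bigr)\,dx
\le\int_{\phi_\bj>0}\Bigl|\sum_iY_i\Bigr|\,\phi_\bj\,dx,\qquad
Y_i:=1+(x_i-z_i)\frac{\phi_{j_i}'(x_i)}{\phi_{j_i}(x_i)}.
$$
Under the probability density $\phi_\bj/w_\bj$, the $Y_i$ are independent.
Integration by parts shows that they are centered. Since $x_i,z_i\in I_{j_i}$,
\eqref{eq:partition} gives $\E Y_i^2\le C$. The claim follows from the
Cauchy--Schwarz inequality.
\end{proof}

\noindent\textbf{Claim 2: light boxes.}
If $C_1$ is large enough, then
$\sum_{\bj\text{ light}}\sum_F\mu_{F,\bj}\le e^{-n}$.

\begin{proof}
Suppose $\mu_{F,\bj}>0$. The function $x\mapsto a_F\cdot x$ takes at least two
integer values on $P$. By \eqref{eq:homothety}, its range on $K_\bj$ has
length at least $1/(8n)$. So \eqref{eq:centroid} gives
$s_{F,\bj}\ge1/(16n^2)$. The pyramids with apex $z_\bj$ over the sets
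$F\cap Q_\bj$ lie in $K_\bj$, have disjoint interiors, and have volumes at
least $\mu_{F,\bj}s_{F,\bj}/n$. For light $\bj$, this yields
$$
\sum_F\mu_{F,\bj}\le16n^3\vol(K_\bj)\le16n^3e^{-C_1n/2}\vol(Q_\bj)^{1/2}.
$$
Finally, $\sum_\bj\vol(Q_\bj)^{1/2}\le(\sum_j|I_j|^{1/2})^n\le C^n$ by
\eqref{eq:partition}.
\end{proof}

\noindent\textbf{Claim 3: few facets are close to a heavy centroid.}
There is an absolute $c_1>0$ such that, for large $n$, the set
$$
\cE:=\{F:s_{F,\bj}\le c_1n^2\text{ for some heavy }\bj\}
$$
has at most $2^{-n}n!$ elements.

\begin{proof}
Almost every point lies in at most $4^n$ boxes $Q_\bj$, and $\vol(P)\le1$. So
there are at most $4^ne^{C_1n}$ heavy indices. Fix one and put
$K:=K_\bj-z_\bj\subset[-1,1]^n$. If $a\in\Z^n$ and $h_K(a)\le c_1n^2$, then
$h_K\le c_1n^2+n/2\le2c_1n^2$ on the unit cube centered at $a$. These cubes
have disjoint interiors and lie in $2c_1n^2K^\circ$. By \eqref{eq:santalo},
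there are at most
$$
(2c_1n^2)^n\vol(K^\circ)\le(4\pi e^{1+C_1}c_1n)^n
$$
such vectors $a$. Distinct facets have distinct normals, so
$|\cE|\le(16\pi e^{1+2C_1}c_1n)^n$. For small $c_1$ this is at most
$(n/(2e))^n\le2^{-n}n!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Take $\cE$ from Claim~3. If $F\notin\cE$ and $\bj$ is heavy, then
$s_{F,\bj}>c_1n^2$. By \eqref{eq:partition}, $\sum_\bj w_\bj\le e^2$. Claims~1
and~2 therefore give
$$
\sum_{F\notin\cE}\sigma(F)
\le e^{-n}+\frac1{c_1n^2}\sum_{\bj\text{ heavy}}\sum_F\mu_{F,\bj}s_{F,\bj}
\le Cn^{-3/2},
$$
as required.
\end{proof}

\appendix
\section{Probabilistic estimates}\label{sec:probability}

We return to the notation of Section~\ref{sec:configuration}.

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $\gamma_1,\gamma_2,\dots$ be independent, with
$\Prob\{\gamma_i=j\}=2^{-j-1}$ for $j\ge0$. These variables have mean one. The
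event $\gamma_1+\dots+\gamma_r=h$ has probability $\binom{r+h-1}h2^{-r-h}$.
Conditioned on it, $(\gamma_1,\dots,\gamma_r)$ is a uniform composition of $h$
into $r$ nonnegative parts.

(i) The number $t_p$ counts the compositions of $l_{p+1}-l_p$ into $L$ parts.
The sum in question thus counts the compositions of $m'$ into $m$ parts in
which each of the $N$ consecutive groups of $L$ parts has sum within $L^{2/3}$
of $L$. Without conditioning, Chernoff's inequality shows that this fails with
probability at most $2Ne^{-cL^{1/3}}=o(1/n)$. The conditioning event has
probability at least $c/\sqrt n$, because $|m-m'|\le2L$.

(ii) Counting the horizontal steps in each row identifies staircases with
compositions of $H_p-1$ into $L+1$ parts. The part of row $r$, for
$1\le r<L$, is nonzero exactly when $\lambda_r\ne\lambda_{r+1}$. Without
conditioning, each part is nonzero with probability $1/2$. Each residue class
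contains at least $L/4-1$ of these rows, so richness fails with probability at
most $4e^{-cL}$. Since $|H_p-1-L|\le L^{2/3}$, Stirling's formula shows that
the conditioning event has probability at least $e^{-CL^{1/3}}$. The quotient
is at most $n^{-2}$ by \eqref{eq:sizes}.
\end{proof}

The next proof adapts the sumset argument of Hal\'asz \cite{Halasz} and the
row exchange of Kahn, Koml\'os, and Szemer\'edi \cite{KKS}. For related
estimates on matrices with large random entries, see \cite{KL}.

\begin{proof}[Proof of Lemma~\ref{lem:hyperplane}]
\emph{Step 1: the normal is close to $\omega$.}
Write $v_i=-e_*+\sum_jV_{ij}u_j$. The entries of the $q\times q$ matrix $V$
are independent translates of $\operatorname{Bin}(B,1/2)$ variables. Condition
on all columns but one, and take a unit vector orthogonal to them. One of its
coordinates has modulus at least $q^{-1/2}$. Hence the remaining column lies
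within distance $L^{1/4}$ of the span of the others with probability at most
$$
(2L^{1/4}\sqrt q+1)B^{-1/2}=o(1/q).
$$
With probability $1-o(1)$, this happens for no column. Then $V$ is invertible,
and $\eta:=V^{-1}\one$ satisfies $\norm\eta_\infty\le\sqrt q\,L^{-1/4}$. The
$v_i$ span the hyperplane orthogonal to the vector $a'$ defined by
$a'\cdot e_*=1$ and $a'\cdot u_j=\eta_j$. Lemma~\ref{lem:stability} gives
$\norm{a'-\Lambda\omega}_1=o(1)$ for some $\Lambda$. The coordinate $e_*$
shows that $\Lambda=1+o(1)$. So $a:=a'/\Lambda$ satisfies
$\norm{a-\omega}_1\le1/8$.

\emph{Step 2: comparison with a shorter walk.}
Put $k:=q^2$ and $B':=\lfloor B/(2k^3+2)\rfloor=L^{1-o(1)}$. Let
$Y:=\sum_jY_ju_j$ be independent of the $v_i$, where the $Y_j+B'$ are
independent with law $\operatorname{Bin}(2B',1/2)$. Let $a$ now be any integer
vector that is not a multiple of $\omega$, and set
$$
\varphi(t):=\E e^{2\pi it\,a\cdot Y}=\prod_j\cos^{2B'}(\pi t\,a\cdot u_j),
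\qquad Q:=\Prob\{a\cdot Y=0\}=\int_0^1\varphi.
$$
Some $a\cdot u_j$ is nonzero, so $Q\le(B')^{-1/2}<1/2$. Since
$1-\varphi(t)=2\E\sin^2(\pi t\,a\cdot Y)$, the function $\sqrt{1-\varphi}$ is
subadditive on $\R/\Z$. The $k$-fold sumset of
$U:=\{\varphi\ge1-1/(2k^2)\}$ therefore lies in $\{\varphi\ge1/2\}$, a set of
measure at most $2Q<1$. By \eqref{eq:kneser}, $|U|\le2Q/k$. Fourier inversion
now gives
$$
\rho(a)\le\int_0^1\prod_j|\cos(\pi t\,a\cdot u_j)|^B\,dt
\le\int_0^1\varphi^{k^3+1}\le|U|+e^{-k/2}Q\le\frac{3Q}k.
$$
By \eqref{eq:sizes}, $\Prob\{Y=0\}\le(B')^{-q/2}=n^{-11/10+o(1)}$. Since
$k\to\infty$, we conclude that
\begin{equation}\label{eq:comparison}
\Prob\{Y\in a^\perp\setminus\{0\}\}\ge\frac k4\rho(a)
\qquad\text{whenever }\rho(a)>n^{-21/20}.
\end{equation}

\emph{Step 3: exchanging one vector.}
A hyperplane spanned by the $v_i$ is rational and differs from $\omega^\perp$.
Also, $\rho(a)$ is unchanged when $a$ is rescaled. Call a rational hyperplane
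$\Pi=a^\perp\ne\omega^\perp$ \emph{bad} if $\rho(a)>n^{-21/20}$. If the $v_i$
span $\Pi$ and $Y\in\Pi\setminus\{0\}$, then $Y$ can replace some $v_i$ in
this basis. By independence,
$$
\Prob\{v_1,\dots,v_q\text{ span }\Pi\}\,\Prob\{Y\in\Pi\setminus\{0\}\}
\le\sum_{i=1}^q\Prob\{Y,(v_j)_{j\ne i}\text{ span }\Pi\}\,\Prob\{v_i\in\Pi\}.
$$
Here $\Prob\{v_i\in\Pi\}\le\rho(a)$. For bad $\Pi$, \eqref{eq:comparison} thus
gives
$$
\Prob\{v_1,\dots,v_q\text{ span }\Pi\}
\le\frac4k\sum_{i=1}^q\Prob\{Y,(v_j)_{j\ne i}\text{ span }\Pi\}.
$$
For fixed $i$, the events on the right are disjoint as $\Pi$ varies. So the
$v_i$ span a bad hyperplane with probability at most $4q/k=o(1)$. Together
with Step~1, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball}
K.~Ball,
\emph{The reverse isoperimetric problem for Gaussian measure},
Discrete Comput. Geom. \textbf{10} (1993), 411--420.

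\bibitem{BP}
I.~B\'ar\'any and A.~P\'or,
\emph{On $0$-$1$ polytopes with many facets},
Adv. Math. \textbf{161} (2001), 209--228.

\bibitem{CF26}
F.~Castillo and L.~Ferroni,
\emph{Almost factorial many facets for $0/1$-polytopes},
arXiv:2608.27247 (2026).

\bibitem{DRS}
J.~A. De Loera, J.~Rambau, and F.~Santos,
\emph{Triangulations: Structures for Algorithms and Applications},
Springer, Berlin, 2010.

\bibitem{FKR}
T.~Fleiner, V.~Kaibel, and G.~Rote,
\emph{Upper bounds on the maximal number of facets of $0/1$-polytopes},
European J. Combin. \textbf{21} (2000), 121--130.

\bibitem{Fr26}
O.~Friedland,
\emph{A log-free lower bound for the number of facets of $0/1$-polytopes},
arXiv:2608.17127 (2026).

\bibitem{GGM05}
D.~Gatzouras, A.~Giannopoulos, and N.~Markoulakis,
\emph{Lower bound for the maximal number of facets of a $0/1$ polytope},
Discrete Comput. Geom. \textbf{34} (2005), 331--349.

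\bibitem{GGM07}
D.~Gatzouras, A.~Giannopoulos, and N.~Markoulakis,
\emph{On the maximal number of facets of $0/1$ polytopes},
in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.
\textbf{1910}, Springer, Berlin, 2007, 117--125.

\bibitem{Halasz}
G.~Hal\'asz,
\emph{Estimates for the concentration function of combinatorial number theory
and probability},
Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{KKS}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi,
\emph{On the probability that a random $\pm1$-matrix is singular},
J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem{KL}
S.~R. Karingula and S.~Lovett,
\emph{Singularity of random integer matrices with large entries},
arXiv:2010.12081 (2020).

\bibitem{Kneser}
M.~Kneser,
\emph{Summenmengen in lokalkompakten abelschen Gruppen},
Math. Z. \textbf{66} (1956), 88--110.

\bibitem{Nazarov}
F.~Nazarov,
\emph{On the maximal perimeter of a convex set in $\R^n$ with respect to a
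Gaussian measure},
in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.
\textbf{1807}, Springer, Berlin, 2003, 169--187.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{Ziegler}
G.~M. Ziegler,
\emph{Lectures on $0/1$-polytopes},
in \emph{Polytopes---Combinatorics and Computation},
DMV Sem., vol.~29, Birkh\"auser, Basel, 2000, 1--41.

\end{thebibliography}
\end{document}
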